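\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\coh}{coh}
\newcommand{\D}{\mathcal D}
\newcommand{\Kb}{\mathcal K^b}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
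\newcommand{\VV}{\mathcal V}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\title{\bf Tilting complexes over finite dimensional algebras\\ whose duals are not cotilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The character dual of a tilting module is a cotilting module, and the character dual of a silting complex is a cosilting complex. We show that the corresponding statement for large tilting complexes fails over finite dimensional algebras. We construct a finite dimensional $\mathbb C$-algebra of finite global dimension and a tilting complex $T$ over it with $\Hom(T^+,T^+[-1])\neq0$. Thus $T$ is not decent in the sense of Hrbek. Moreover, the heart of $T$ is not equivalent to the category of contramodules over any complete and separated right linear topological ring, although this is the case for every tilting module. The construction uses a family of rational surfaces whose ample cone jumps in infinitely many fibres.
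\end{abstract}

\section{Introduction}

Tilting complexes were introduced by Rickard \cite{Ri} to describe derived equivalences between rings. Tilting modules, on the other hand, have long been studied without finiteness conditions. The two directions meet in the large silting complexes of Wei \cite{We} and of Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV}, whose dual notion is that of a cosilting complex, due to Zhang and Wei \cite{ZW}. Such a complex determines a t-structure. Psaroudakis and Vit\'oria \cite{PV} showed that the associated realisation functor is a derived equivalence exactly when the complex is tilting or cotilting, that is, when the self-extensions vanish in negative degrees as well.

The passage from one side to the other is given by the character duality $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. It takes tilting modules to cotilting modules \cite{AHT2} and silting complexes to cosilting complexes \cite{AH,MV}. Its effect on negative self-extensions was studied by Hrbek \cite{Hr}. He singled out the \emph{decent} tilting complexes by a purity condition and proved that they are precisely the silting complexes with cotilting dual. He also proved that the heart of a decent tilting complex is a category of contramodules over a topological ring. This extends a theorem of Positselski and \v S\v tov\'\i\v cek \cite{PS} on tilting modules. For related results over commutative noetherian rings, see \cite{HM,HNS}.

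All tilting modules and all compact tilting complexes are decent. This leads to the following two questions in the classical setting of tilting theory. Let $T$ be a tilting complex over a finite dimensional algebra.

\medskip
(1) Is $T^+$ a cotilting complex?

(2) Is the heart of $T$ a category of contramodules over a topological ring?
\medskip

The possible obstruction is the difference between an inverse system with zero limit and a pro-zero inverse system. This difference is familiar from unbounded torsion over non-noetherian commutative rings, and we claim no novelty for it. It disappears for systems of finite dimensional vector spaces, and we know of no earlier example over a finite dimensional algebra. In this paper we answer both questions in the negative.

The paper is arranged as follows.

Section 2 contains the definitions and three general lemmas. Two of them give tests for the failure of (1) and (2).

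In Section 3 we construct a smooth family $\pi:X\to\mathbb P^1$ of rational surfaces such that $X$ is derived equivalent to a finite dimensional algebra (Proposition \ref{algebra}). The family has a relative tilting bundle, obtained by the method of universal extensions of Hille and Perling \cite{HP}. For infinitely many points of $\mathbb P^1$ there is a divisor which is ample on the generic fibre but not nef on the fibre over that point. This produces torsion in a direct image (Proposition \ref{torsion}).

In Section 4 we use a different twist of the relative tilting bundle at each of these points and obtain a tilting complex (Proposition \ref{tilting}). Its shape is that of the tilting modules $S^{-1}R\oplus S^{-1}R/R$ of \cite{AHT1} and of the sums of local cohomology complexes in \cite{HNS}. The torsion from Section 3 is bounded at each point, which keeps the complex tilting. It occurs at infinitely many points, which prevents the dual from being cotilting.

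Our main results read as follows. They are proved in Theorem \ref{main}.

\begin{Th}\label{A}
There are a finite dimensional $\mathbb C$-algebra $A$ of finite global dimension and a tilting complex $T\in\Kb(\Proj A)$ such that
$$\Hom_{\D(A^{op})}(T^+,T^+[-1])\neq0.$$
In particular, the cosilting complex $T^+$ is not cotilting.
\end{Th}

\begin{Th}\label{B}
For the same complex $T$, the canonical map
$$\Hom_{\D(A)}(T,T^{(\mathbb N)})\to\Hom_{\D(A)}(T,T)^{\mathbb N}$$
is not injective. The heart of $T$ is not equivalent to the category of contramodules over a complete and separated right linear topological ring.
\end{Th}

For a ring $R$, we write $\Mod R$ for the category of right $R$-modules, $\Proj R$ and $\Inj R$ for the projective and the injective modules, and $\D(R)$ for the unbounded derived category. For a smooth projective variety $X$ over $\mathbb C$, we write $\D(X)$ for the unbounded derived category of quasi-coherent sheaves. Its compact objects are those of $\D^b(\coh X)$. The direct summands of coproducts, finite coproducts and products of copies of an object $M$ form the classes $\Add M$, $\add M$ and $\Prod M$. The smallest triangulated subcategory containing a class $\mathcal C$ is denoted by $\langle\mathcal C\rangle$.

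\section{Tilting complexes and character duals}

This section collects the facts we need over an arbitrary ring $R$. We use the following definitions, see \cite{PV,We,ZW}.

\begin{Def}
(1) A complex $T\in\Kb(\Proj R)$ is \emph{silting} if $\langle\Add T\rangle=\Kb(\Proj R)$ and $\Hom(T,T^{(I)}[j])=0$ for all sets $I$ and all $j>0$. It is \emph{tilting} if this vanishing holds for all $j\ne0$.

(2) A complex $C\in\Kb(\Inj R)$ is \emph{cosilting} if $\langle\Prod C\rangle=\Kb(\Inj R)$ and $\Hom(C^I,C[j])=0$ for all sets $I$ and all $j>0$. It is \emph{cotilting} if this vanishing holds for all $j\ne0$.
\end{Def}

The \emph{heart} of a silting complex $T$ is the abelian category
$$\HH_T=\{Z\in\D(R)\mid\Hom(T,Z[j])=0\text{ for all }j\ne0\}.$$
It is the heart of a t-structure on $\D(R)$ \cite{AMV,PV}. The heart of a cosilting complex is defined dually.

The first lemma will be used to check the generating condition.

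\begin{Lem}\label{thick}
Let $T\in\Kb(\Proj R)$, and let $\mathcal S_T$ be the class of all $Z\in\D(R)$ such that $Z^{(I)}\in\langle\Add T\rangle$ for every set $I$. Then

$(1)$ $\mathcal S_T$ is a triangulated subcategory containing $T$, and $\Add Z\subseteq\mathcal S_T$ for every $Z\in\mathcal S_T$;

$(2)$ if $R\in\mathcal S_T$, then $\langle\Add T\rangle=\Kb(\Proj R)$.
\end{Lem}

\begin{proof}
(1) Coproducts of triangles are triangles, so $\mathcal S_T$ is triangulated. It contains $T$, and with $Z$ it contains every $Z^{(J)}$. If $Z^{(J)}=Z'\oplus Z''$ and $F=Z^{(J\times\mathbb N)}$, then $F\oplus Z'\cong F$. Hence there is a triangle $F\to F\to Z'\to$, and $Z'\in\mathcal S_T$.

(2) By (1), every projective module lies in $\langle\Add T\rangle$. The other inclusion is clear.
\end{proof}

Next we give a test for negative self-extensions of the dual.

\begin{Lem}\label{dual}
Let $T\in\D(R)$ have a direct summand $U$ which is the homotopy colimit of a sequence $U_0\to U_1\to\cdots$ of compact objects. Put $H_n=\Hom(U_n,T[-1])$. Suppose that some character $\chi\in H_0^+$ is nonzero on the image of $H_n\to H_0$ for every $n$. Then $\Hom(T^+,T^+[-1])\ne0$.
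\end{Lem}

\begin{proof}
By adjunction,
$$\Hom_{\D(R^{op})}(T^+,T^+[-1])\cong\Hom_{\D(R)}(T,T^{++}[-1]).$$
This group has $\Hom(U,T^{++}[-1])$ as a direct summand. By the Milnor sequence, the summand maps onto $\varprojlim\Hom(U_n,T^{++}[-1])$. For compact $P$ there is a natural isomorphism $\Hom(P,Z^{++})\cong\Hom(P,Z)^{++}$. So the inverse limit is
$$\varprojlim H_n^{++}\cong(\varinjlim H_n^+)^+.$$
By assumption $\chi$ has nonzero image in every $H_n^+$. Thus $\varinjlim H_n^+\ne0$, and its character group is nonzero.
\end{proof}

We recall from \cite{PS} what we need about contramodules. Let $\mathfrak R$ be a complete and separated topological ring whose open right ideals form a base of neighbourhoods of zero. The free left $\mathfrak R$-contramodule on a set $J$ is the group $\mathfrak R[[J]]\subseteq\mathfrak R^J$ of families converging to zero. It is the coproduct of $J$ copies of $\mathfrak R$. The projective contramodules are the direct summands of the free ones. We call a category equivalent to the category of all left contramodules over such a ring a \emph{contramodule category}.

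\begin{Lem}\label{contra}
Let $T$ be a tilting complex such that $\HH_T$ is a contramodule category. Then $\Hom(T,T^{(I)})\to\Hom(T,T)^I$ is injective for every set $I$.
\end{Lem}

\begin{proof}
The coproduct of $I$ copies of $\mathfrak R[[J]]$ is $\mathfrak R[[J\times I]]\subseteq\mathfrak R^{J\times I}$, so its projections to $\mathfrak R[[J]]$ are jointly monic. This property passes to direct summands. Hence, for every projective object $P$ of a contramodule category, the projections $P^{(I)}\to P$ are jointly monic.

Since $T$ is tilting, $T^{(I)}$ lies in $\HH_T$ and is the coproduct there. Moreover $T$ is projective in $\HH_T$, because $\Ext^1_{\HH_T}(T,Z)=\Hom(T,Z[1])=0$ for $Z\in\HH_T$. The claim follows.
\end{proof}

\section{Families of rational surfaces and relative tilting bundles}

We now construct the algebra. All varieties are over $\mathbb C$.

Let $B$ be a point or $\mathbb P^1$. By a \emph{family of surfaces} we mean a smooth projective morphism $\pi:X\to B$ with connected fibres of dimension two. For $m\in\mathbb Z$ we write $Z\{m\}=Z\otimes\pi^*\OO_B(m)$, where $\OO_B(m)$ is trivial if $B$ is a point. A set of objects \emph{generates} $\D^b(\coh X)$ if no proper thick subcategory contains it.

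\begin{Def}
A vector bundle $\VV$ on $X$ is \emph{$\pi$-tilting} if $R^j\pi_*\sEnd\,\VV=0$ for $j>0$ and the bundles $\VV\{m\}$, $m\in\mathbb Z$, generate $\D^b(\coh X)$.
\end{Def}

Let $\pi':X'\to B$ be a family of surfaces and $f:X\to X'$ the blow-up of a section $\Gamma$. Then $\pi=\pi'f$ is again a family of surfaces. The exceptional divisor $E$ is a $\mathbb P^1$-bundle over $B$, and $\OO_E(E)$ has degree $-1$ on its fibres. We have
$$Rf_*\OO_X=Rf_*\OO_X(E)=\OO_{X'},\qquad Rf_*\OO_X(-E)=\mathcal I_\Gamma .$$
By Orlov's theorem \cite{Or}, $\D^b(\coh X)$ is generated by $Lf^*\D^b(\coh X')$ and the sheaves $\OO_E(E)\{m\}$. The derived dual of $\OO_E(E)$ is $\OO_E[-1]$, so one may use the sheaves $\OO_E\{m\}$ instead.

The following is a relative form of the construction in \cite{HP}.

\begin{Lem}\label{blowup}
If $X'$ has a $\pi'$-tilting bundle $\VV'$ with $\OO_{X'}$ as a direct summand, then $X$ has a $\pi$-tilting bundle with $\OO_X$ as a direct summand.
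\end{Lem}

\begin{proof}
For vector bundles on $X$, write $[\mathcal A,\mathcal B]=R\pi_*(\mathcal A^\vee\otimes\mathcal B)$. Put $\mathcal U=f^*\VV'$. The complexes
$$[\mathcal U,\mathcal U]=R\pi'_*\sEnd\,\VV',\qquad[\mathcal U,\OO(E)]=R\pi'_*\VV'^\vee,\qquad[\OO(E),\OO(E)]=R\pi'_*\OO_{X'}$$
and $R\pi'_*\VV'$ are direct summands of the first one. So they are concentrated in degree $0$. The sequence $0\to\mathcal I_\Gamma\to\OO_{X'}\to\OO_\Gamma\to0$ shows that $[\OO(E),\mathcal U]=R\pi'_*(\VV'\otimes\mathcal I_\Gamma)$ is concentrated in degrees $0$ and $1$. Let $\NN$ be its cohomology sheaf in degree $1$.

Choose $a$ such that $\NN\otimes\OO_B(a)$ is generated by global sections $\sigma_1,\dots,\sigma_r$. As $H^2(B,-)=0$, the Leray spectral sequence lifts these sections to $\Ext^1_X(\OO(E),\mathcal U\{a\})$. The lifts define an extension of vector bundles
$$0\to\mathcal U\{a\}^r\to\MM\to\OO(E)\to0.$$
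The connecting map $H^0[\mathcal U\{a\}^r,\mathcal U]\to\NN$ restricts to $(\sigma_1,\dots,\sigma_r)$ on the subsheaf $\OO_B(-a)^r$ of scalar maps. It is therefore surjective, and $[\MM,\mathcal U]$ is concentrated in degree $0$. The extension shows the same for $[\MM,\OO(E)]$, and then for $[\mathcal U,\MM]$ and $[\MM,\MM]$.

So $\VV=\mathcal U\oplus\MM$ satisfies the vanishing condition. The thick subcategory generated by the $\VV\{m\}$ contains $Lf^*\D^b(\coh X')$ and all $\OO(E)\{m\}$, hence all $\OO_E(E)\{m\}$. Thus $\VV$ is $\pi$-tilting, and it has $\OO_X$ as a direct summand.
\end{proof}

We fix the following data for the rest of the paper. Let $Y$ be the blow-up of $\mathbb P^2$ in nine very general points. By Nagata \cite{Na}, the set of $(-1)$-curves on $Y$ is countably infinite. Choose a line in $\mathbb P^2$ which avoids the nine points and the images of the countably many points lying on two distinct $(-1)$-curves. It gives an embedding
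$$\gamma:B=\mathbb P^1\to Y.$$
The curve $\gamma(B)$ has self-intersection $1$, so it is not a $(-1)$-curve. It meets every $(-1)$-curve other than the nine exceptional ones. Hence there are $(-1)$-curves $C_1,C_2,\dots$ and pairwise distinct points $b_1,b_2,\ldots\in B$ with $\gamma(b_i)\in C_i$.

Let $X$ be the blow-up of $Y\times B$ along the graph of $\gamma$. Let $E$ be the exceptional divisor, and let $q:X\to Y$ and $\pi:X\to B$ be the projections. The fibre $X_b$ is the blow-up of $Y$ at $\gamma(b)$.

We start from the tilting bundle $\OO\oplus\OO(1)\oplus\OO(2)$ on $\mathbb P^2$ \cite{Be} and apply Lemma \ref{blowup} nine times over a point. This gives a tilting bundle $\EE$ on $Y$ with $\OO_Y$ as a direct summand. Its pullback to $Y\times B$ is tilting relative to $B$. One more application of the lemma gives a $\pi$-tilting bundle $\VV$ on $X$ with $\OO_X$ as a direct summand. We put
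$$\Lambda=R\pi_*\sEnd\,\VV=\pi_*\sEnd\,\VV.$$
This is a torsion-free coherent sheaf on $B$, hence a vector bundle.

\begin{Pro}\label{algebra}
There is a coherent sheaf $\GG$ on $X$ such that $A=\End_X(\GG)$ is a finite dimensional algebra of finite global dimension and $\RHom_X(\GG,-):\D(X)\to\D(A)$ is a triangle equivalence.
\end{Pro}

\begin{proof}
Both conclusions hold for any coherent sheaf on a smooth projective variety which generates the bounded derived category and has no self-extensions in positive degrees, see \cite[Section 7]{HV}. For large $m$, put
$$\GG=q^*\EE\oplus q^*\EE\{1\}\oplus\OO_E\{m\}\oplus\OO_E\{m+1\}.$$
Two consecutive line bundles generate $\D^b(\coh B)$, so $\GG$ is a generator by Orlov's theorem. For $u,v\in\mathbb Z$ we have
\begin{align*}
\RHom(q^*\EE\{u\},q^*\EE\{v\})&=\End_Y(\EE)\otimes R\Gamma(B,\OO_B(v-u)),\\
\RHom(q^*\EE\{u\},\OO_E\{v\})&=R\Gamma(B,\gamma^*\EE^\vee\otimes\OO_B(v-u)),\\
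\RHom(\OO_E\{u\},q^*\EE\{v\})&=0,\\
\RHom(\OO_E\{u\},\OO_E\{v\})&=R\Gamma(B,\OO_B(v-u)).
\end{align*}
Here we used that $q^*\EE|_E$ is the pullback of $\gamma^*\EE$. The last two formulas also use the resolution $\OO(-E)\to\OO$ of $\OO_E$ and the vanishing $R\pi_*\OO_E(E)=0$. Hence $\Ext^j(\GG,\GG)=0$ for $j>0$ when $m$ is large.
\end{proof}

Let $K$ be the function field of $B$, let $X_K$ be the generic fibre of $\pi$, and let $\OO_i$ be the local ring of $B$ at $b_i$. The next result is the reason for our choice of $X$.

\begin{Pro}\label{torsion}
For every $i\ge1$ there is a line bundle $\mathcal L_i$ on $X$ such that the stalk of
$$W_i=R\pi_*(\sEnd\,\VV\otimes\mathcal L_i)[2]$$
at $b_i$ is isomorphic in $\D(\OO_i)$ to a module $\OO_i^{\,n_i}\oplus t_i$, where $n_i\geq0$ and $t_i$ is a nonzero module of finite length.
\end{Pro}

\begin{proof}
Let $c:Y\to Y'$ be the contraction of $C_i$, so that $Y'$ is a smooth projective surface. Let $H$ be the pullback to $X$ of an ample divisor on $Y'$, and put $C=q^*C_i$. Since $\gamma(B)\not\subseteq C_i$, the surface $X_K$ is the blow-up of $Y'_K$ at two distinct $K$-points, with exceptional curves $C$ and $E$. So for large $m$ the divisor
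$$L=mH-C-2E$$
is ample on $X_K$.

Consider the special fibre $F=X_{b_i}$, with canonical divisor $K_F$. On $F$ the divisor $H$ is nef and $H\cdot L=mH^2>0$. As $\gamma(b_i)\in C_i$, the strict transform of $C_i$ is a smooth rational curve $Z$ of class $C-E$. It satisfies
$$K_F\cdot Z=0,\qquad H\cdot Z=0,\qquad C\cdot Z=-1,\qquad E\cdot Z=1.$$
Hence $L\cdot Z=-1$.

Put $\mathcal F=\sEnd\,\VV\otimes\OO(-NL)$. We claim that for large $N$:

\smallskip
(a) $H^j(X_K,\mathcal F)=0$ for $j\ne2$;

(b) $H^0(F,\mathcal F)=0$;

(c) $H^1(F,\mathcal F)\ne0$.
\smallskip

Statement (a) follows from Serre duality and Serre vanishing. For (b), embed $\sEnd\,\VV|_F$ in a sum of copies of a line bundle $\OO_F(D)$. For large $N$ we have $H\cdot(D-NL)<0$, so $D-NL$ has no sections.

For (c), note that $\OO$ is a direct summand of $\sEnd\,\VV$. By Serre duality it therefore suffices to show that $H^1(F,\OO(K_F+NL))\ne0$. Restriction to $Z$ gives an exact sequence
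$$H^1(F,\OO(K_F+NL))\to H^1(\mathbb P^1,\OO(-N))\to H^2(F,\OO(K_F+NL-Z)).$$
The middle term is nonzero for $N\ge2$. The last term is dual to $H^0(F,\OO(Z-NL))$, which vanishes because $H\cdot(Z-NL)<0$. This proves (c).

Fix such an $N$ and put $\mathcal L_i=\OO(-NL)$. The stalk of $W_i$ at $b_i$ is represented by a minimal complex of finitely generated free $\OO_i$-modules. By base change, its term in degree $j$ has rank $\dim H^{j+2}(F,\mathcal F)$. By (b) and (c) it has the form
$$\OO_i^{\,r}\stackrel{d}{\to}\OO_i^{\,s}$$
in degrees $-1$ and $0$, where $r>0$ and all entries of $d$ lie in the maximal ideal. By (a), $d$ is injective. The Smith normal form of $d$ now shows that its cokernel is the sum of a free module and $r$ nonzero cyclic torsion modules.
\end{proof}

\section{Non-decent tilting complexes}

In this section we define the complex $T$ and prove the main results. We identify $\D(X)$ with $\D(A)$ by Proposition \ref{algebra}, so that $\GG$ corresponds to $A$.

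We first need some sheaves on $B$. For $n\ge0$ put $D_n=n(b_1+\dots+b_n)$, and let
$$\RR=\bigcup_{n\ge0}\OO_B(D_n)$$
be the sheaf of rational functions with poles only at the points $b_i$. We regard a torsion $\OO_i$-module as a skyscraper sheaf at $b_i$, and put $Q_i=K/\OO_i$. There is an exact sequence
\begin{equation}\label{seq}
0\to\OO_B\to\RR\to\bigoplus_{i\ge1}Q_i\to0.
\end{equation}
Every direct sum of copies of the sheaves $Q_i$ is an injective quasi-coherent sheaf. Tensoring $\RR$ or $Q_i$ with a line bundle does not change its isomorphism class. Moreover $t_i\Lt Q_i\cong t_i[1]$.

\begin{Lem}\label{curve}
$(1)$ Let $Z\in\D(B)$ be a coproduct of complexes of the form $W\Lt\RR$ or $W\Lt Q_l$ with $l\ne i$. Then $\RHom(Q_i,Z)=0$.

$(2)$ $\Ext^j(\RR,\RR^{(I)})=0$ for all $j\ne0$ and all sets $I$.

$(3)$ Let $N=\bigoplus_iN_i$, where each $N_i$ is an $\OO_i$-module killed by a power of the maximal ideal. Then $\Ext^j(\RR,N)=0$ for $j\ne1$, and
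$$\Ext^1(\RR,N)\cong\prod_iN_i\Big/\bigoplus_iN_i$$
naturally in the modules $N_i$.
\end{Lem}

\begin{proof}
(1) Let $k_i$ be the residue field at $b_i$. It is a perfect complex with derived dual $k_i[-1]$, and $k_i\Lt Z=0$. Hence $\RHom(k_i,Z)=0$. The sheaf $Q_i$ is the homotopy colimit of a sequence of finite length sheaves supported at $b_i$, so $\RHom(Q_i,Z)=0$.

(2) By (1) and \eqref{seq}, $\RHom(\RR,\RR^{(I)})\cong R\Gamma(B,\RR)^{(I)}$. We have $H^1(B,\RR)=\varinjlim H^1(B,\OO(D_n))=0$.

(3) By adjunction $\RHom(\RR,N_i)\cong\RHom_{\OO_i}(K,N_i)$. This is zero, since a uniformizer acts on its cohomology both invertibly and nilpotently. As $N_l\cong N_l\Lt Q_l[-1]$, part (1) and \eqref{seq} give
$$\RHom(Q_i,N)\cong\RHom(Q_i,N_i)\cong N_i[-1].$$
So the long exact sequence obtained from \eqref{seq} reduces to
$$0\to\Hom(\RR,N)\to\bigoplus_iN_i\stackrel{\delta}{\to}\prod_iN_i\to\Ext^1(\RR,N)\to0,$$
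and the other Ext-groups vanish. By naturality with respect to the projections $N\to N_i$, the map $\delta$ is the inclusion.
\end{proof}

\begin{Def}
With the line bundles of Proposition \ref{torsion}, put $\PP_i=\VV\otimes\mathcal L_i[2]$ and
$$U=\VV\otimes\pi^*\RR,\qquad T_i=\PP_i\otimes\pi^*Q_i,\qquad T=U\oplus\bigoplus_{i\ge1}T_i.$$
\end{Def}

The complex $T$ has cohomology sheaves only in degrees $-2$ and $0$. Hence $\RHom(\GG,T)$ has bounded cohomology. Since $A$ has finite global dimension, $T\in\Kb(\Proj A)$.

For $\PP\in\D^b(\coh X)$, consider the functor
$$\Phi_\PP=R\pi_*(\PP^\vee\Lt-):\D(X)\to\D(B).$$
It commutes with coproducts. By adjunction and the projection formula,
$$\Hom(\PP\Lt\pi^*M,Z)\cong\Hom(M,\Phi_\PP Z),\qquad\Phi_\PP(Z\Lt\pi^*M)\cong\Phi_\PP Z\Lt M$$
for $M\in\D(B)$ and $Z\in\D(X)$. In particular $\Phi_\VV T_i\cong W_i\Lt Q_i$, which depends only on the stalk of $W_i$ at $b_i$. So Proposition \ref{torsion} gives
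\begin{equation}\label{phi}
\Phi_\VV T\cong(\Lambda\otimes\RR)\oplus\bigoplus_iQ_i^{\,n_i}\oplus t[1],\qquad\text{where }t=\bigoplus_it_i.
\end{equation}

\begin{Pro}\label{tilting}
The complex $T$ is tilting.
\end{Pro}

\begin{proof}
Let $I$ be a set. The proof has three steps.

\medskip
(1) \emph{$\Hom(T_i,T^{(I)}[j])=0$ for $j\ne0$.}

We have $\Phi_{\PP_i}(T^{(I)})\cong(\Lambda\otimes Q_i)^{(I)}\oplus Z$ with $Z$ as in Lemma \ref{curve}(1). Hence
$$\Hom(T_i,T^{(I)}[j])\cong\Ext^j(Q_i,(\Lambda\otimes Q_i)^{(I)}).$$
This vanishes for $j\neq0$, because $(\Lambda\otimes Q_i)^{(I)}$ is injective.

\medskip
(2) \emph{$\Hom(U,T^{(I)}[j])=0$ for $j\ne0$.}

By \eqref{phi}, this group is
$$\Ext^j\big(\RR,(\Lambda\otimes\RR)^{(I)}\big)\oplus\Ext^j\Big(\RR,\big(\bigoplus_iQ_i^{\,n_i}\big)^{(I)}\Big)\oplus\Ext^{j+1}\big(\RR,t^{(I)}\big).$$
The bundle $\Lambda$ is a sum of line bundles, so the first term vanishes by Lemma \ref{curve}(2). The second vanishes by injectivity. The third vanishes by Lemma \ref{curve}(3), applied to $N_i=t_i^{(I)}$.

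\medskip
(3) \emph{$\langle\Add T\rangle=\Kb(\Proj A)$.}

We use the thick subcategory $\mathcal S_T$ of Lemma \ref{thick}. Consider the triangle functors
$$F_i=-\Lt(\mathcal L_i\otimes\pi^*Q_i),\qquad F=\bigoplus_iF_i.$$
For every $m$ we have $F(\VV\{m\})\cong\bigoplus_iT_i[-2]\in\mathcal S_T$. Since $\VV$ is $\pi$-tilting, $F$ maps all of $\D^b(\coh X)$ into $\mathcal S_T$. In particular $\Add F(\GG)\subseteq\mathcal S_T$.

Let $g$ be the global dimension of $A$, and put $Z_i=\VV\otimes\mathcal L_i^{-1}$. The cohomology of $\RHom(\GG,Z_i)$ is finite dimensional and lies in degrees $0,\dots,3$. So this complex is represented by finitely generated projective $A$-modules in degrees $-g,\dots,3$. Thus $Z_i$ is an iterated extension of objects $G_i^j[-j]$, for $j=3,2,\dots,-g$, with $G_i^j\in\add\GG$. The range of $j$ does not depend on $i$.

Apply $F_i$ to the corresponding triangles and take the coproduct over $i$. It follows that
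$$\bigoplus_iF_i(Z_i)=\bigoplus_i\VV\otimes\pi^*Q_i$$
is an iterated extension of the $g+4$ objects $\bigoplus_iF_i(G_i^j)[-j]$. Each of them is a shift of an object of $\Add F(\GG)$. Hence $\bigoplus_i\VV\otimes\pi^*Q_i\in\mathcal S_T$.

Now \eqref{seq} gives, for every $m$, a triangle
$$\VV\{m\}\to U\to\bigoplus_i\VV\otimes\pi^*Q_i\to.$$
So $\mathcal S_T$ contains every $\VV\{m\}$, and therefore it contains $\GG$. We conclude by Lemma \ref{thick}(2).
\end{proof}

We can now prove Theorems \ref{A} and \ref{B}.

\begin{Th}\label{main}
The tilting complex $T$ over the finite dimensional algebra $A$ has the following properties.

$(1)$ $\Hom(T^+,T^+[-1])\ne0$. In particular, $T^+$ is not cotilting.

$(2)$ The map $\Hom(T,T^{(\mathbb N)})\to\Hom(T,T)^{\mathbb N}$ is not injective.

$(3)$ The heart $\HH_T$ is not a contramodule category.
\end{Th}

\begin{proof}
(1) The summand $U$ is the homotopy colimit of the compact objects $U_n=\VV\otimes\pi^*\OO(D_n)$. The first two summands in \eqref{phi} are sheaves in degree $0$, so
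$$H_n=\Hom(U_n,T[-1])\cong\Hom(\OO(D_n),t)=\bigoplus_i\Hom(\OO(D_n),t_i),$$
compatibly with the transition maps. In particular $H_0=\bigoplus_it_i$. For $i>n$, the inclusion $\OO\to\OO(D_n)$ is an isomorphism at $b_i$. So the image of $H_n\to H_0$ contains $t_i$ for all $i>n$. Every $t_i$ is nonzero, so there is a character of $H_0$ which is nonzero on each $t_i$. Lemma \ref{dual} applies.

(2) By \eqref{phi} and Lemma \ref{curve}(3), the map $\Hom(U,T^{(\mathbb N)})\to\Hom(U,T)^{\mathbb N}$ has as a direct summand the map
$$\prod_it_i^{(\mathbb N)}\Big/\bigoplus_it_i^{(\mathbb N)}\longrightarrow\Big(\prod_it_i\Big/\bigoplus_it_i\Big)^{\mathbb N}$$
induced by the coordinate projections. For each $i$, choose a nonzero element $x_i\in t_i^{(\mathbb N)}$ which is concentrated in the $i$-th coordinate. The class of $(x_i)_i$ on the left is nonzero. Its image under the $n$-th projection is represented by a family with a single nonzero entry, so it is zero. Thus the map is not injective. As $U$ is a direct summand of $T$, statement (2) follows.

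(3) This follows from (2) and Lemma \ref{contra}.
\end{proof}

For a silting (resp., cosilting) complex over a ring $R$ with heart $\HH$, the realisation functor $\D^b(\HH)\to\D^b(\Mod R)$ is an equivalence if and only if the complex is tilting (resp., cotilting) \cite[Section 5]{PV}. Since $T^+$ is cosilting \cite{AH,MV}, Proposition \ref{tilting} and Theorem \ref{main} have the following consequence.

\begin{Cor}
Over finite dimensional algebras, the passage from a silting complex to its dual cosilting complex does not preserve derived equivalences. The realisation functor $\D^b(\HH_T)\to\D^b(\Mod A)$ is an equivalence, while $\D^b(\HH_{T^+})\to\D^b(\Mod A^{op})$ is not.
\end{Cor}

\end{document}
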